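\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hnm}{\HH(\nu\,|\,\mu)}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Exact rates of dimension free concentration]{Exact rates of dimension free concentration in terms of transportation inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gozlan proved that Gaussian dimension free concentration is equivalent to Talagrand's inequality $\T_2$, with the same constant. We remove the restriction to Gaussian profiles. For every probability measure on a Polish space, the radius at which its powers concentrate with probability $1-e^{-t}$ is determined by its transportation-cost inequalities up to a factor tending to $1$, at a rate which does not depend on the measure. We also prove a finite range form of Gozlan's theorem, with an error of optimal order. Finally, we find the inequality equivalent to the profile $e^{-a(r-r_o)^k}$, $1\leq k\leq 2$, with no loss on $a$. This answers a question of Gozlan, Roberto and Samson. All three results extend to $\ell_p$ products.
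\end{abstract}
\maketitle

\section{Introduction}
Let $\mu$ be a probability measure, other than a Dirac mass, on a complete separable metric space $(\X,d)$. Fix $p\in[2,\infty)$; the main case is $p=2$. We equip $\X^n$ with the metric $d_n(x,y)=(\sum_i d(x^i,y^i)^p)^{1/p}$ and write $d_A(x)$ for the distance from $x$ to a Borel set $A\subset\X^n$. The dimension free concentration function and concentration radius of $\mu$ are
\begin{align*}
\alpha(r)&=\sup\{\mu^n(d_A>r): n\geq1,\ \mu^n(A)\geq 1/2\},\\
R(t)&=\inf\{r\geq0:\alpha(r)\leq e^{-t}\}.
\end{align*}
By a \emph{cost function} we mean a continuous non-decreasing $\theta:\R^+\to\R^+$ with $\theta(0)=0$. We say that $\mu$ satisfies $\T_\theta$ if, for all probability measures $\nu$ on $\X$,
\[
\Tc_\theta(\nu,\mu):=\inf_\pi\int\theta(d(x,y))\,d\pi(x,y)\leq\Hnm .
\]
Here $\pi$ runs over the couplings of $\nu$ and $\mu$, and $\HH$ is the relative entropy. The choice $\theta(s)=s^p/C$ gives Talagrand's inequality $\T_p(C)$.

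Such inequalities have been used to bound $\alpha$ since the works of Marton \cite{Mar86} and Talagrand \cite{Tal96}. Consider the property
\begin{equation}\label{profile}
\exists\, b,r_o\geq0,\quad\forall r\geq r_o,\qquad \alpha(r)\leq be^{-a(r-r_o)^k}.
\end{equation}
Gozlan \cite{Goz09} proved that, for $k=p$, it is equivalent to $\T_p(1/a)$. Gozlan, Roberto and Samson \cite{GRS15} then showed that, for $p=2$, any non-trivial bound on $\alpha$ implies the Poincar\'e inequality. Together with \cite{GM83}, this settles the case $k=1$, up to a universal factor on $a$. In their Question (Q) they asked which inequality is equivalent to \eqref{profile} in general, and left open the range $1<k<2$ for $p=2$.

In that range, sufficient conditions are given by the Lata\l a--Oleszkiewicz inequalities \cite{LO00,BCR06,BS19}. Transportation inequalities are known to characterize the stronger two level concentration \cite{Goz09}. Exact concentration exponents are known in a different regime, where $r^p$ is proportional to $n$ \cite{GL07,Yu22}.

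We show that transportation inequalities give the exact asymptotics of $R$ for every measure, with no assumption on the profile. The radius naturally attached to a cost function is
\[
R_\theta(t)=\sup\Big\{\Big(\sum_{i=1}^n s_i^p\Big)^{1/p}: n\geq 1,\ s_i\geq 0,\ \sum_{i=1}^n\theta(s_i)<t\Big\},
\]
and we put
\[
R_*(t)=\inf\{R_\theta(t):\mu\text{ satisfies }\T_\theta\}.
\]
The definition of $R_*$ involves no product measure. Throughout, $K$ denotes a constant depending only on $p$, whose value may change from line to line. Our main result is the following.

\begin{thm}\label{main}
For all $t\geq K$, the radii $R(t)$ and $R_*(t)$ are both finite or both infinite. In the first case,
\[
|R_*(t)-R(t)|\leq K\,t^{-1/(6p^2)}\,R(t).
\]
\end{thm}

Our second result quantifies Gozlan's theorem itself. Let $C(r)$ be the best constant in the inequality $\T_p$ for the truncated metric $\min(d,r)$. Let $a(r)$ be the largest $a$ such that $\alpha(s)\leq e^{-as^p}$ for $r/2\leq s\leq r$. Finally, let $\sigma\in(0,\infty]$ be the least constant such that $\alpha(r)\leq e^{-r/\sigma}$ for all $r$. It is finite as soon as $\alpha$ tends to $0$. For $p=2$, $\sigma^2$ is comparable to the Poincar\'e constant \cite{GM83,GRS15}.

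\begin{thm}\label{local}
Suppose that $\sigma<\infty$. Let $r\geq K\sigma$ and $T=a(r)r^p$. Then
\[
1-K\frac{\sigma}{r}\leq a(r)\,C(r)\leq 1+K\frac\sigma r+K\frac{\log T}{T}.
\]
In particular,
\[
|a(r)C(r)-1|\leq K\,\frac\sigma r\log\frac r\sigma .
\]
For $p=2$, the last bound is optimal up to the value of $K$.
\end{thm}

Gozlan's theorem is the case where $C(r)$ stays bounded as $r\to\infty$. Our third result answers Question (Q) while keeping the constant $a$.

\begin{thm}\label{power}
Let $1\leq k\leq p$ and $a>0$. The first two statements below are equivalent. If $k>1$, they are also equivalent to the third.
\begin{enumerate}
\item The concentration property \eqref{profile} holds.
\item There is $L>0$ such that $C(r)\leq (L+r)^{p-k}/a$ for all $r>0$.
\item There is $L>0$ such that $\mu$ satisfies $\T_\theta$ with $\displaystyle\theta(s)=\frac{a\,s^p}{(L+s)^{p-k}}$.
\end{enumerate}
\end{thm}
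For $k=p$, statement (3) is $\T_p(1/a)$. For $k=1$, it can fail when (1) holds.

The proof in \cite{Goz09} fixes $\nu$ and lets $n\to\infty$, so it only sees $\alpha$ at infinity. We work at a given level $t$. If $\T_\theta$ fails, we take a measure $\nu$ maximizing $\Tc_\theta-\HH$, as in \cite{FGJ}, and use about $t/\Tc_\theta(\nu,\mu)$ coordinates. As in \cite{GRS11,GRS15}, the test sets are level sets of sums of potentials. A deviation of the size we need comes either from one coordinate or from many small contributions, and we estimate these two mechanisms separately.

Section 2 collects properties of $\alpha$. Section 3 proves a criterion for $\T_\theta$ on which the rest is based. Theorems \ref{main}, \ref{local} and \ref{power} are proved in Sections 4, 5 and 6. Section 7 contains examples and remarks.

\section{Some preliminaries on the concentration function}
The function $\alpha$ is non-increasing and bounded by $1/2$. It is a supremum of lower semicontinuous functions, hence right continuous, so that $\alpha(R(t))\leq e^{-t}$. Note also that $R(t)\leq\sigma t$. The first two points below are a form of Talagrand's self-improvement argument \cite{Tal91}; see also \cite{GRS15}.

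\begin{lem}\label{basic}~
\begin{enumerate}
\item If $\mu^n(A)\geq1/2$, then $\mu^n(d_A>r)\leq8\alpha(r)\mu^n(A^c)$.
\item One has $R(t+u)\leq R(t)+R(u+3)$ and $\sigma\leq 2R(4)$.
\end{enumerate}
Suppose moreover that $\sigma<\infty$.
\begin{enumerate}
\setcounter{enumi}{2}
\item If $\mu^n(B)\geq1/4$, then $\|d_B\|_{L^p(\mu^n)}\leq K\sigma$.
\item For all non-negative $s_1,\dots,s_m$ and $t_1,\dots,t_m$,
\begin{gather*}
\prod_i\alpha(s_i)\leq\alpha\big([\,\|s\|_p-K\sigma m^{1/p}]_+\big),\\
\Big(\sum_i R(t_i)^p\Big)^{1/p}\leq R\Big(\sum_i t_i\Big)+K\sigma m^{1/p}.
\end{gather*}
\item If $t\geq4$, then $\sigma t^{1/p}\leq KR(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $q=\mu^n(A^c)$ and $q'=\mu^n(d_A>r)$. We may assume $q>0$. Let $m=\lfloor 1/(2q)\rfloor\geq1/(4q)$. The product set $A^m$ has measure at least $1/2$, so $(1-q')^m\geq1-\alpha(r)$. Hence $mq'\leq-\log(1-\alpha(r))\leq2\alpha(r)$.

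(2) Applying (1) to $\{d_A\leq r\}$ gives $\alpha(r+s)\leq8\alpha(r)\alpha(s)$, whence the first claim. Iterating gives $8\alpha(jR(4))\leq e^{-j}$ for integers $j\geq1$. Together with $\alpha\leq1/2$, this yields the second claim.

(3) When $\mu^n(B)\geq1/2$, integrate the bound $\alpha(r)\leq e^{-r/\sigma}$. In general, let $m$ be a median of $d_B$. The set $B$ lies at distance at least $m$ from $\{d_B\geq m\}$, so $m\leq\sigma\log4$. It remains to note that $d_B\leq m+d_{\{d_B\leq m\}}$.

(4) Take sets $A_i\subset\X^{n_i}$ of measure at least $1/2$. On $\prod_i\X^{n_i}$, the function $D(x)=(\sum_i d_{A_i}(x_i)^p)^{1/p}$ is $1$-Lipschitz. By (3), the set $A=\{D\leq K\sigma m^{1/p}\}$ has measure at least $1/2$. If $d_{A_i}(x_i)>s_i$ for all $i$, then $d_A(x)>\|s\|_p-K\sigma m^{1/p}$. This gives the first inequality. For the second, discard the indices with $R(t_i)=0$ and let $s_i\uparrow R(t_i)$.

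(5) By (2), there is a set $A\subset\X^n$ with $\mu^n(A)\geq1/2$ and $\mu^n(d_A>\sigma/3)>e^{-4}$. Let $m=\lfloor t/4\rfloor$. Let $A'\subset(\X^n)^m$ be the set of points having at least $m/2$ blocks in $A$; its measure is at least $1/2$. With probability greater than $e^{-t}$, every block satisfies $d_A>\sigma/3$, and then $d_{A'}>(m/2)^{1/p}\sigma/3$.
\end{proof}

We will use Marton's argument in the following form.

\begin{lem}[Marton]\label{marton}
Suppose that $\mu$ satisfies $\T_\theta$. Let $\psi\geq0$ be a non-decreasing function such that $\psi(d_n(x,y))\leq\sum_i\theta(d(x^i,y^i))$ for all $n,x,y$. Then, for all non-empty $A\subset\X^n$ and $r\geq0$,
\[
\int\psi([r-d_A]_+)\,d\mu^n\leq-\log\mu^n(d_A>r).
\]
\end{lem}
\begin{proof}
By tensorization \cite[Theorem 5]{GL07}, $\mu^n$ satisfies the transportation inequality with cost $\sum_i\theta(d(x^i,y^i))$. Apply it to $\mu^n$ conditioned on $B=\{d_A>r\}$. The entropy of this measure is $-\log\mu^n(B)$, and $d_n(x,y)\geq[r-d_A(y)]_+$ for $x\in B$.
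\end{proof}

Take $\psi(s)=\theta(s)=\min(s,r)^p/C(r)$. Since $d_A=0$ on $A$ and $\int d_A\,d\mu^n\leq\sigma$ when $\mu^n(A)\geq1/2$, the lemma and Jensen's inequality give
\begin{equation}\label{easy}
-\log\alpha(s)\geq\frac{\max(s^p/2,\ [s-\sigma]_+^p)}{C(r)},\qquad 0\leq s\leq r.
\end{equation}

\section{From concentration to transportation}
In this section we assume $\sigma<\infty$.

\subsection{An extremal measure}
The next lemma is due to Fontbona, Gozlan and Jabir \cite{FGJ}. We recall the proof in the case we need.

\begin{lem}\label{extremal}
Let $\theta$ be a bounded cost function for which $\T_\theta$ fails. There are bounded continuous functions $f,g$ such that
\[
g(x)-f(y)\leq\theta(d(x,y)),\qquad\int f\,d\mu=0,\qquad Z:=\int e^g\,d\mu>1,
\]
and such that the measure $d\nu=Z^{-1}e^g\,d\mu$ satisfies
\[
w:=\int g\,d\nu=\Tc_\theta(\nu,\mu)>0.
\]
In particular, $g\leq f$, $g\leq\sup\theta$ and $w\leq\sup\theta$.
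\end{lem}
\begin{proof}
Let $\Phi(\nu)=\Tc_\theta(\nu,\mu)-\Hnm$. For the weak topology, the first term is continuous and bounded, and the entropy has compact sublevel sets. So $\Phi$ attains its maximum, which is positive, at some $\nu$.

Kantorovich duality \cite[Theorem 5.10]{Vil09} provides conjugate potentials $f,g$ with $g(x)-f(y)\leq\theta(d(x,y))$ and $\int g\,d\nu-\int f\,d\mu=\Tc_\theta(\nu,\mu)$. They are bounded and continuous because $\theta$ is bounded and uniformly continuous. Normalize them by $\int f\,d\mu=0$ and put $d\nu'=Z^{-1}e^g\,d\mu$. Then $\Phi(\nu')\geq\log Z$, while $\Phi(\nu)=\log Z-\HH(\nu\,|\,\nu')$. Hence $\nu=\nu'$ and $\log Z>0$. The last assertions follow by taking $y=x$, and from $\inf f\leq0$.
\end{proof}

With these functions we associate, on $\X^n$,
\[
F(y)=\sum_i f(y^i),\qquad S(y)=\Big(\sum_i f(y^i)^2\Big)^{1/2},\qquad G(x)=\sum_i g(x^i).
\]

\begin{lem}\label{fluct}
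If in addition $\theta^{1/p}$ is $\Lambda$-Lipschitz, then for all $n$,
\[
\int(|F|+S)\,d\mu^n\leq K\Lambda\sigma\big((nw)^{1/p}+\Lambda\sigma\big)^{p-1}.
\]
For $n=1$, one may replace $p$ by any $k\in(1,p]$ in both the hypothesis and the conclusion.
\end{lem}
\begin{proof}
Let $(X^i,Y^i)$ be independent pairs, each distributed as an optimal coupling of $\nu$ and $\mu$. Put $\ell=(\sum_i\theta(d(X^i,Y^i)))^{1/p}$. Then $\E[\ell^p]=nw$, and $F(Y)=G(X)-\ell^p$ almost surely. For every $z\in\X^n$ we have $F(z)\geq G(X)-\sum_i\theta(d(X^i,z^i))$. By Minkowski's inequality, almost surely,
\begin{equation}\label{lip}
\forall z\in\X^n,\qquad F(Y)-F(z)\leq(\ell+\Lambda d_n(Y,z))^p-\ell^p.
\end{equation}
Let $m$ be a median of $F$ and $A=\{F\leq m\}$. Then
\[
[F(Y)-m]_+\leq p\Lambda d_A(Y)\,(\ell+\Lambda d_A(Y))^{p-1}.
\]
For the lower tail, put $\ell_o=(4nw)^{1/p}$. Let $B$ be the closed set of those $y$ such that $F(y)\geq m$ and
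\[
\forall z\in\X^n,\qquad F(y)-F(z)\leq(\ell_o+\Lambda d_n(y,z))^p-\ell_o^p.
\]
The right hand side of \eqref{lip} is non-decreasing in $\ell$. So $Y\in B$ whenever $F(Y)\geq m$ and $\ell\leq\ell_o$, and Markov's inequality gives $\mu^n(B)\geq1/4$. By definition of $B$,
\[
[m-F]_+\leq p\Lambda d_B\,(\ell_o+\Lambda d_B)^{p-1}.
\]
H\"older's inequality and Lemma \ref{basic}(3) now give the announced bound for $\E|F(Y)-m|$. Since $F(Y)$ is centered, $\E|F(Y)|\leq2\E|F(Y)-m|$. The Marcinkiewicz--Zygmund inequality gives $\E[S(Y)]\leq K\E|F(Y)|$.

When $n=1$, the metric does not depend on $p$, and the same proof applies with the exponent $k$.
\end{proof}

\subsection{A criterion}
Let $\beta$ be a non-increasing function such that, for all $B\subset\X$ with $\mu(B)\geq1/2$,
\begin{equation}\label{rel}
\forall s\geq 0,\qquad\mu(d_B>s)\leq\beta(s)\,\mu(B^c).
\end{equation}
By Lemma \ref{basic}(1), one can always take $\beta=8\alpha$. We set $\beta(\infty)=0$ and $\theta^{-1}(v)=\sup\{s:\theta(s)\leq v\}$.

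\begin{prop}\label{criterion}
There is a constant $K_o$, depending only on $p$, with the following property. Let $\theta$ be a cost function such that $\theta(s)\leq\min(t,s^p/C)$ and $\theta^{1/p}$ is $\Lambda$-Lipschitz. Put
\[
M=K_o(1+\Lambda\sigma t^{1-1/p}).
\]
Suppose that there are $\delta\in(0,1)$ and $u\leq t$ such that, with $\tau=\delta^2u/128$,
\begin{enumerate}
\item[(a)] $\tau\geq 2M$,
\item[(b)] $\displaystyle\int_{\tau/2}^t e^v\beta(\theta^{-1}(v))\,dv\leq e^{-M}$,
\item[(c)] $\displaystyle\int_{(1-\delta)u}^u e^v\alpha((Cv)^{1/p})\,dv\leq e^{-M}$.
\end{enumerate}
Then $\mu$ satisfies $\T_\theta$.
\end{prop}
\begin{proof}
Suppose not, and take $f,g,\nu,w$ from Lemma \ref{extremal}. By (a), $\Lambda\sigma\leq t^{1/p}$. So Lemma \ref{fluct} and Markov's inequality provide a number $N=K\Lambda\sigma t^{1-1/p}$ such that
\begin{equation}\label{half}
nw\leq2t\quad\Longrightarrow\quad\mu^n\big(F\leq N,\ \max_i f(y^i)\leq N\big)\geq1/2.
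\end{equation}
Choose $K_o$ so that $M\geq N+3$. We will use twice the elementary bound
\begin{equation}\label{layer}
e^z\leq2\int_{z_o}^ze^v\,dv,\qquad z\geq z_o+1.
\end{equation}

\emph{Step 1: large values of $g$ are rare.} Let $q=\nu(g>\tau)$ and $B=\{f\leq N\}$. Applying \eqref{half} with $n=\lceil t/w\rceil$ gives $\mu(B)^n\geq1/2$. Hence $\mu(B)\geq1/2$ and $\mu(B^c)\leq1/n\leq w/t$.

We have $g-N\leq\theta(d_B)\leq t$, and $g-N\geq\tau/2+1$ on $\{g>\tau\}$. Using $Z>1$, \eqref{layer}, \eqref{rel} and (b), we get
\[
q\leq\int_{g>\tau}e^g\,d\mu\leq2e^N\int_{\tau/2}^te^v\mu(d_B>\theta^{-1}(v))\,dv\leq2e^{N-M}\frac wt\leq\frac{w}{4t}.
\]

\emph{Step 2: the other values add up.} Let $\nu'$ be $\nu$ conditioned on $\{g\leq\tau\}$, and let $w'=\int g\,d\nu'$. By Step 1, $q\leq1/4$ and
\[
3w/4\leq w-qt\leq w'\leq\tau.
\]
For $v\leq\tau$ one has $v^2\leq(2+\tau)(v-1+e^{-v})$. The function $g-1+e^{-g}$ is non-negative, and its $\nu$-integral is $w-1+Z^{-1}\leq w$. Since $\tau\geq2$, it follows that
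\[
\int g^2\,d\nu'\leq\tfrac43(2+\tau)w\leq4\tau w'.
\]
Now take $n=\lfloor(1-\delta/4)u/w'\rfloor\geq1$, so that $nw\leq2t$. Under $(\nu')^n$, the mean of $G$ lies in $[(1-\delta/4)u-\tau,(1-\delta/4)u]$, and its variance is at most $4\tau u=\frac12(\delta u/4)^2$. By Chebyshev's inequality, the set
\[
E=\{x\in\X^n:(1-\delta/2)u-\tau\leq G(x)\leq u\}
\]
satisfies $\nu^n(E)\geq\frac12(1-q)^n\geq\frac12(1-nq)\geq\frac14$.

By \eqref{half}, the set $A=\{F\leq N\}$ has measure at least $1/2$. Summing the inequalities $g(x^i)-f(y^i)\leq d(x^i,y^i)^p/C$ gives $G-N\leq d_A^p/C$. On $E$ we have $(1-\delta)u+1\leq G-N\leq u$, because $\tau+N+1\leq2\tau\leq\delta u/2$. Therefore, by \eqref{layer} and (c),
\[
\frac14\leq\int_Ee^G\,d\mu^n\leq2e^N\int_{(1-\delta)u}^ue^v\mu^n\big(d_A>(Cv)^{1/p}\big)\,dv\leq2e^{-3},
\]
a contradiction.
\end{proof}

\section{The general case}
\begin{proof}[Proof of Theorem \ref{main}]
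\emph{Lower bound on $R_*$.} Suppose that $\T_\theta$ holds and that $\rho=R_\theta(t)$ is finite. Lemma \ref{marton} applies with $\psi=t\one_{(\rho,\infty)}$, and gives
\[
t\,\mu^n(d_A<r-\rho)\leq-\log\mu^n(d_A>r).
\]
Thus $\alpha(r)\leq e^{-t/2}$ for $r>\rho$. For $t\geq8$, Lemma \ref{basic}(2) then shows that $\sigma<\infty$, so $R(t)<\infty$. Taking $r>\rho+\sigma\log t$ in the same inequality gives $\alpha(r)\leq e^{-(t-1)}$. By Lemma \ref{basic}(2) and (5),
\[
R(t)\leq R(t-1)+R(4)\leq\rho+\sigma(4+\log t)\leq\rho+Kt^{-1/p}(\log t)R(t).
\]

\emph{Construction of a cost function.} Suppose now that $R(t)<\infty$, so that $\sigma<\infty$. Put
\[
\delta=t^{-1/(6p)},\qquad u=\delta t,\qquad\tau=\frac{\delta^3t}{128},\qquad C=\frac{R((1+\delta)u)^p}{(1-\delta)u}.
\]
For $0\leq v\leq t$, define
\[
\omega(v)=\delta(Cv)^{1/p}+\omega_o(v),\qquad
\omega_o(v)=\max\big\{(Cv)^{1/p},\ R((1+\delta)v)\one_{v\geq\tau/2}\big\},
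\]
and let $\theta(s)=\sup\{v\in[0,t]:\omega(v)\leq s\}$.

Then $\theta(s)\leq\min(t,s^p/C)$ and $\theta^{-1}\geq\omega$ on $[0,t]$. Since $\omega_o$ is non-decreasing, $\theta^{1/p}$ is Lipschitz with constant $\Lambda=1/(\delta C^{1/p})$. Lemma \ref{basic}(5) gives $C^{1/p}\geq\sigma/K$. So in Proposition \ref{criterion},
\[
M\leq K(1+\delta^{-1}t^{1-1/p})\leq K\delta^5t.
\]
With $\beta=8\alpha$, the integral in (b) is at most
\[
8\int_{\tau/2}^\infty e^{-\delta v}\,dv=8\delta^{-1}e^{-\delta^4t/256}.
\]
By the choice of $C$, the integral in (c) is at most $e^{-\delta u}=e^{-\delta^2t}$. So (a), (b) and (c) hold for $t\geq K$, and $\mu$ satisfies $\T_\theta$.

\emph{Estimate of $R_\theta(t)$.} Let $\sum_i\theta(s_i)<t$. Choose $v_i>\theta(s_i)$ with $\sum_i v_i\leq t$. Then $s_i\leq\omega(v_i)$, so
\[
\|s\|_p\leq\delta(Ct)^{1/p}+\Big(\sum_i\omega_o(v_i)^p\Big)^{1/p}.
\]
Let $I$ be the set of indices such that $\omega_o(v_i)^p>Cv_i$. For $i\in I$ we have $v_i\geq\tau/2$ and $\omega_o(v_i)=R((1+\delta)v_i)$. In particular $|I|\leq256\,\delta^{-3}$. Put $V=\sum_{i\notin I}v_i$ and $j=\lceil V/((1-\delta)u)\rceil$. Then
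\[
\sum_i\omega_o(v_i)^p=CV+\sum_{i\in I}R((1+\delta)v_i)^p\leq jR((1+\delta)u)^p+\sum_{i\in I}R((1+\delta)v_i)^p.
\]
The right hand side is a sum of at most $K\delta^{-3}$ terms of the form $R(t_l)^p$. For $\delta\leq1/4$,
\[
\sum_l t_l\leq\frac{1+\delta}{1-\delta}\,t+(1+\delta)u\leq(1+4\delta)t.
\]
By Lemma \ref{basic}(4), its $p$-th root is at most
\[
R':=R((1+4\delta)t)+K\sigma\delta^{-3/p}.
\]
The same computation with $I=\emptyset$ and $V=t$ gives $(Ct)^{1/p}\leq R'$. Hence $R_\theta(t)\leq(1+\delta)R'$.

It remains to compare $R'$ with $R(t)$. Use Lemma \ref{basic}(2), and then Lemma \ref{basic}(4) with $\lfloor1/(5\delta)\rfloor$ equal terms:
\[
R((1+4\delta)t)-R(t)\leq R(5\delta t)\leq K\delta^{1/p}R(t)+K\sigma.
\]
Since $\sigma\leq K\delta^6R(t)$ by Lemma \ref{basic}(5), we conclude that $R_\theta(t)\leq(1+K\delta^{1/p})R(t)$.
\end{proof}

\section{The Gaussian case on a finite range}
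\subsection{The comparison of $a(r)$ and $C(r)$}
Put $\eta=2^{-10}$. Apply Proposition \ref{criterion} with
\[
\theta(s)=t\min(s/r,1)^p,\qquad C=r^p/t,\qquad\Lambda=t^{1/p}/r,
\]
and with $\delta=1/2$, $u=t$, $\beta=8\alpha$. We obtain the following.

\begin{lem}\label{trunc}
Suppose that $t\geq K$, $r\geq K\sigma$ and
\[
8\int_{\eta t}^te^v\alpha\big(r(v/t)^{1/p}\big)\,dv\leq e^{-K_o(1+t\sigma/r)}.
\]
Then $C(r)\leq r^p/t$.
\end{lem}

\begin{proof}[Proof of the inequalities in Theorem \ref{local}]
Lemma \ref{basic}(5) shows that $\alpha$ does not vanish, so $T$ is finite. By definition of $\sigma$, $T\geq r/\sigma$. Hence the last inequality of the theorem follows from the first two. The lower bound follows from \eqref{easy}, once $C(r)$ is known to be finite.

For the upper bound, we first widen the range $[r/2,r]$. Let $\eta^{1/p}r\leq s<r/2$ and $m=\lfloor(r/s)^p\rfloor$. Put $s'=m^{1/p}(s-K\sigma)$, with $K$ as in Lemma \ref{basic}(4). Since $2^{-1/p}r\leq m^{1/p}s\leq r$, we have $s'\in[r/2,r]$ when $r/\sigma$ is large. Therefore
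\[
\alpha(s)^m\leq\alpha(s')\leq e^{-ma(r)(s-K\sigma)^p}.
\]
So, with $T'=(1-K\sigma/r)T$,
\[
\alpha(s)\leq e^{-T'(s/r)^p},\qquad\eta^{1/p}r\leq s\leq r.
\]
Let $0<\ep\leq1$ and $t=T'/(1+\ep)$, so that $T/4\leq t\leq T$. The integral in Lemma \ref{trunc} is at most $te^{-\ep\eta t}$. The lemma thus applies with
\[
\ep=K\Big(\frac\sigma r+\frac{\log T}T\Big),
\]
which is at most $1$ when $r/\sigma$ is large. We get $a(r)C(r)\leq T/t=(1+\ep)/(1-K\sigma/r)$.
\end{proof}

\subsection{Optimality of the error}
Here $p=2$. For $r>0$, put $V(s)=\max(0.9\,s,\ s^2/r)$.

\begin{lem}\label{example}
For every $\sigma_o>0$ there are $b$ and $r_1$ with the following property. If $r\geq r_1$, $\sigma\leq\sigma_o$, and \eqref{rel} holds with $\beta\leq e^{-V}$ on $[0,r]$, then
\[
\alpha(s)\leq be^{-s^2/r},\qquad r/2\leq s\leq r.
\]
\end{lem}
\begin{proof}
Let $h(z)=z+\sin(2\pi z)/(10\pi)$ on $[0,1]$, and $h=1$ on $[1,\infty)$. On $[0,1]$ we have $0.8\leq h'\leq1.2$. Moreover $h$ is subadditive, because it is non-decreasing and $\sin(x+y)\leq\sin x+\sin y$ when $x,y\geq0$ and $x+y\leq2\pi$.

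Fix $s\in[r/2,r]$. Let $t=s^2/r-D$, where $D>0$ will depend only on $\sigma_o$. For large $r$ we have $r/5\leq t\leq r$. We apply Proposition \ref{criterion} with
\[
\theta(x)=t\,h(x^2/s^2),\qquad C=r/2,\qquad\Lambda=2/\sqrt r,\qquad\delta=1/2,\qquad u=\kappa r,
\]
where $\kappa=\min(1/5,1/(8\sigma_o^2))$. Then $M\leq K_o(1+2\sigma_o)$. For $v\leq u$ we have $\alpha(\sqrt{Cv})\leq e^{-2v}$. So (a) and (c) hold for large $r$.

To check (b), write $v\in[\tau/2,t)$ as $v=th(z)$. Then $\theta^{-1}(v)=s\sqrt z$ and $z\geq z_o:=\kappa/2048$. The function $\max(0.9\sqrt z,z)-h(z)$ is positive on $(0,1)$, and vanishes at $1$ with non-zero slope. So on $[z_o,1]$ it is at least $\kappa'(1-h(z))$, for some $\kappa'\in(0,1)$ depending only on $\sigma_o$. It follows that
\[
V(s\sqrt z)\geq(t+D)\max(0.9\sqrt z,z)\geq v+\kappa'(t-v)+\kappa'D.
\]
The integral in (b) is therefore at most $e^{-\kappa'D}/\kappa'$, and (b) holds for a suitable $D$. Thus $\mu$ satisfies $\T_\theta$.

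Since $h$ is subadditive, Lemma \ref{marton} applies with $\psi=\theta$. This function is $3$-Lipschitz and $\theta(s)=t$. Hence $-\log\alpha(s)\geq t-3\sigma_o$.
\end{proof}

For $1\leq k\leq2$, let $\mu_k$ be the probability measure on $\R$ with density proportional to $e^{-|x|^k}$. It satisfies the Poincar\'e inequality, so its constant $\sigma$ is finite. For an even log-concave measure on $\R$, half-lines have the smallest enlargements among sets of given measure \cite{Bob96}. Since $(x+s)^k\geq x^k+s^k$ for $x,s\geq0$, it follows that
\begin{equation}\label{muk}
\mu_k\text{ satisfies \eqref{rel} with }\beta(s)=e^{-s^k}.
\end{equation}

\begin{proof}[Proof of the optimality in Theorem \ref{local}]
Let $\mu$ be the image of $\mu_1$ under $x\mapsto V^{-1}(|x|)$. This map is $10/9$-Lipschitz, so $\sigma$ is bounded independently of $r$. Since $V^{-1}$ is concave, the map also has modulus of continuity $V^{-1}$. By \eqref{muk}, $\mu$ satisfies \eqref{rel} with $\beta=e^{-V}$. Lemma \ref{example} gives
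\[
a(r)\geq r^{-1}(1-O(1/r)).
\]
Let $U$ be uniform on $[0.81r,r]$, and let $\nu$ be the law of $V^{-1}(U)=\sqrt{rU}$. Then $\Hnm=0.905\,r-\log(0.19\,r)$. For $0\leq x\leq r$ and $y\geq0$, one has $\min(|x-y|,r)^2\geq x^2-2ry$. Since $\int y\,d\mu(y)\leq10/9$, we obtain
\[
C(r)\geq\frac{r\,(0.905\,r-3)}{0.905\,r-\log(0.19\,r)}.
\]
Thus $a(r)C(r)\geq1+(\log r)/(2r)$ for all large $r$.
\end{proof}

\section{Concentration between exponential and Gaussian}
We shall use the standard fact that $\Tc_{\theta_j}\uparrow\Tc_\theta$ when cost functions $\theta_j$ increase to a cost function $\theta$. It follows from the compactness of the set of couplings. Write $\theta_L(s)=as^p(L+s)^{k-p}$.

In the next proposition, large and small values of the potential are again treated separately. A splitting of this kind was used by Cattiaux and Guillin \cite{CG06} in their study of $\T_2$.

\begin{prop}\label{single}
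Let $1<k<p$. Suppose that $\sigma<\infty$ and that \eqref{rel} holds with $\beta(s)=be^{-a[s-r_o]_+^k}$. Then $\mu$ satisfies $\T_{\theta_L}$ for $L$ large enough.
\end{prop}
\begin{proof}
It is enough to prove $\T_\theta$ for $\theta=\min(\theta_L,t)$, with $L$ independent of $t$. No constant below depends on $L$ or $t$. Suppose that $\T_\theta$ fails, and take $f,g,\nu,w$ from Lemma \ref{extremal}.

From $0\leq\theta_L'(s)\leq p\theta_L(s)/s$ we see that $\theta^{1/k}$ is Lipschitz with constant $pa^{1/k}/k$, and that $\theta^{1/p}$ is Lipschitz with constant $a^{1/p}L^{k/p-1}$. Put $\gamma=1-1/k\in(0,1)$. By the last part of Lemma \ref{fluct}, there is $b_1>0$ such that
\begin{equation}\label{b1}
2\int|f|\,d\mu\leq b_1w^\gamma\qquad\text{if }w\geq1.
\end{equation}
Let $D=8b_1$. We claim that, for $L$ large enough,
\[
\forall s\geq0,\qquad\theta_L(s)+D\theta_L(s)^\gamma\leq a[s-r_o]_+^k+1.
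\]
Indeed, fix $L_1$ with $a(p-k)L_1>akr_o+Da^\gamma$. An expansion at infinity proves the inequality for $L=L_1$ and $s\geq s_1$, for some $s_1$. As $L$ grows, $\theta_L$ decreases and tends to $0$ uniformly on $[0,s_1]$. This proves the claim.

Consequently, if $\mu(B)\geq1/2$ and $U=\theta(d_B)$, then $\mu(U>v)\leq be^{1-v-Dv^\gamma}\mu(B^c)$ for all $v\geq0$. Integrating, we find $b_2$ such that
\begin{equation}\label{b2}
\int_{U>1}(2+U)e^{U+DU^\gamma/2}\,d\mu\leq b_2\,\mu(B^c).
\end{equation}

\emph{Step 1: $w$ is bounded.} Suppose that $w>4$ and that $m:=b_1w^\gamma\leq w/4$. By \eqref{b1}, the set $B=\{f\leq m\}$ has measure at least $1/2$. We have $g\leq m+U$. On $\{g>w/2\}$ this gives $U\geq w/4$, hence $g\leq2U$ and $m\leq DU^\gamma/2$. So, by \eqref{b2},
\[
\frac w2\leq\int_{g>w/2}g\,d\nu\leq\int_{g>w/2}ge^g\,d\mu\leq2b_2.
\]
In all cases, then, $w\leq w_o$ for some constant $w_o$.

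\emph{Step 2: a contradiction.} Fix $N\geq4w_o$ and let $n=\lceil N/w\rceil$, so that $nw\leq2N$. By Lemma \ref{fluct}, $\int S\,d\mu^n\leq1$ once $L$ is large enough in terms of $N$. Let $S_i$ be defined as $S$, with the $i$-th term left out. Then
\[
S\geq\sum_i\frac{f(y^i)^2}{S_i+|f(y^i)|}.
\]
Put $\chi(z)=z^2/(1+|z|)$. Since $S_i$ does not depend on $y^i$ and has mean at most $1$, Jensen's inequality gives
\[
\int\chi(f)\,d\mu\leq\frac1n\leq\frac wN .
\]
In particular, $B=\{f\leq1\}$ satisfies $\mu(B^c)\leq2w/N\leq1/2$. With $U=\theta(d_B)$ we have $g\leq1+U$.

Let $\phi(v)=(v+1)e^v-1$. Since $Z>1$,
\[
\int\phi(g)\,d\mu=Zw+Z-1\geq w.
\]
For all real $z$ and all $v\leq\min(z,2)$,
\[
\phi(v)\leq\max\{-1,\phi(\min(z,2))\}\leq2z+K\chi(z).
\]
The second inequality holds because $\phi(0)=0$, $\phi'(0)=2$, and the middle term is bounded. Using $g\leq f$, we deduce that
\[
\phi(g)\leq2f+K\chi(f)+e(2+U)e^U\one_{U>1}.
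\]
Integrating and using \eqref{b2} gives $w\leq(K+2eb_2)w/N$. This is absurd if $N$ was chosen larger than $K+2eb_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Statement (3) implies (2), since $\theta_L(s)\geq a\min(s,r)^p/(L+r)^{p-k}$.

Assume (2). By \eqref{easy}, $\alpha$ tends to $0$, so $\sigma<\infty$. Using \eqref{easy} again, as $r\to\infty$,
\[
-\log\alpha(r)\geq\frac{a(r-\sigma)^p}{(L+r)^{p-k}}=ar^k-O(r^{k-1}).
\]
This gives (1).

Assume (1), so that $\sigma<\infty$. If $k=p$, then $\liminf_{r\to\infty} a(r)\geq a$. Since $C(r)$ is non-decreasing, Theorem \ref{local} gives $C(r)\leq1/a$ for all $r$. This is (2), and (3) follows by letting $r\to\infty$. If $1<k<p$, then (3) follows from Lemma \ref{basic}(1) and Proposition \ref{single}.

It remains to prove (2) when $k=1$. By (1), there is $b'$ such that $\alpha(s)\leq b'e^{-as}$ for all $s$. Let $t=ar-D$ with $D>0$. By concavity, there is $\kappa>0$ such that $z^{1/p}-z\geq\kappa(1-z)$ on $[\eta,1]$. Setting $v=tz$, we bound the integral in Lemma \ref{trunc} by
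\[
b'\int_\eta^1t\,e^{tz-(t+D)z^{1/p}}\,dz\leq b'e^{-\eta D}\int_\eta^1te^{-\kappa t(1-z)}\,dz\leq\frac{b'e^{-\eta D}}{\kappa}.
\]
Since $t\sigma/r\leq a\sigma$, the lemma applies for a suitable $D$ and all large $r$. It gives $C(r)\leq r^p/(ar-D)$. Choose $L$ with $(p-1)L>D/a$. Then $C(r)\leq(L+r)^{p-1}/a$ for all large $r$. Since $C(r)$ is non-decreasing, this holds for all $r$ after increasing $L$.
\end{proof}

\section{Remarks}
\subsection{The measures $\mu_k$}
Let $p=2$ and $1<k<2$. By \eqref{muk}, Proposition \ref{single} and Theorem \ref{power}, there are $b,r_o$ depending only on $k$ such that
\[
\mu_k^n(d_A>r)\leq be^{-(r-r_o)^k},\qquad r\geq r_o,\quad\mu_k^n(A)\geq1/2.
\]
Comparing with a half-line, we get $R(t)=t^{1/k}+O(1)$. So coordinate half-spaces are optimal up to a bounded change of the radius, in every dimension. With an unspecified constant in the exponent, the bound is Talagrand's \cite{Tal94}.

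\subsection{The exponential endpoint}
Let $p=2$. By \eqref{muk}, the measure $\mu_1$ satisfies the hypotheses of Lemma \ref{example} for every large $r$. Taking $s=r$ gives $\alpha(r)\leq be^{-r}$, a bound which also follows from Bobkov's sharp form of the Gromov--Milman inequality \cite{Bob99}. So statement (1) of Theorem \ref{power} holds with $a=k=1$.

Statement (3) does not. Since $s^2/(L+s)\geq s-L$, it would imply $\int x\,d\nu\leq\HH(\nu\,|\,\mu_1)+L$. The exponential law of mean $m$ has entropy $m-\log m+\log2-1$, and violates this for large $m$. The family of truncated costs in statement (2) is therefore needed at $k=1$.

\subsection{Other profiles}
The remaining exponents in Question (Q) are degenerate. For $k<1$, property \eqref{profile} is equivalent to $\sigma<\infty$, whatever $a$ is. For $k>p$, it is excluded by Lemma \ref{basic}(5).

More generally, let $\Theta(r)\to\infty$ with $\Theta(r)/r^p$ non-increasing. By Theorem \ref{local} and \eqref{easy}, as $r\to\infty$,
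\[
\alpha(r)\leq e^{-(1-o(1))\Theta(r)}\quad\Longleftrightarrow\quad C(r)\leq(1+o(1))\frac{r^p}{\Theta(r)}.
\]
If $\liminf\Theta(r)/(r\log r)>0$, the equivalence remains true with $O(1/r)$ in place of $o(1)$ on both sides. Profiles with no regularity are covered by Theorem \ref{main}. We do not claim that the exponent $1/(6p^2)$ in that theorem is optimal.

\end{document}
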